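\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}
\def\fk{\mathfrak k}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Degrees of simultaneous invariants]{Lower bounds for degrees of simultaneous invariants of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\fg$ be a complex simple Lie algebra of rank $r$ and Coxeter number $h$. We prove that the algebra of invariants of ten or more copies of $\fg$ needs generators of every degree from $2$ to $h(r+2)/2$. This extends Kuzmin's lower bound from type $A$ to all types. A similar bound holds for symmetric pairs.
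\end{abstract}
\maketitle

\section{Introduction}

All algebras and algebraic groups in this paper are defined over $\C$. Suppose that a reductive group $H$ acts linearly on a finite dimensional space $V$. It acts diagonally on the direct sum $V^d$ of $d$ copies of $V$. Let $R=\C[V^d]^H$ be the graded algebra of invariants, and let $R_+$ be its ideal of elements without constant term. Put
\begin{equation}\label{Q}
Q(H,V^d)=R_+/R_+^2=\bigoplus_{m\ge1}Q_m(H,V^d).
\end{equation}
Every minimal homogeneous generating set of $R$ has exactly $\dim Q_m(H,V^d)$ elements of degree $m$. Let $\beta(H,V)$ be the largest $m$ such that $Q_m(H,V^d)\ne0$ for some $d$. It is finite by Weyl's polarization theorem \cite{W}. If $\fg$ is a simple Lie algebra with adjoint group $G$, we write $\beta(\fg)$ for $\beta(G,\fg)$.

The problem of determining $\beta(\fg)$ has been studied mostly in type $A$. By results of Procesi \cite{P}, Razmyslov \cite{R} and Formanek \cite{F}, the number $\beta(\mathfrak{sl}_n)$ is the Nagata--Higman index $d(n)$. This is the least $m$ such that the identity $x^n=0$ implies $x_1\cdots x_m=0$ in associative algebras. Razmyslov proved $d(n)\le n^2$, and Goel \cite{Go} has recently lowered this to $n^2-2$ for $n\ge3$. Kuzmin \cite{K} proved
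\begin{equation}\label{kuz}
d(n)\ge n(n+1)/2
\end{equation}
and conjectured that equality holds. This is known for $n\le4$, the last case being due to Vaughan-Lee \cite{VL}.

The aim of this paper is to find the counterpart of \eqref{kuz} for an arbitrary simple Lie algebra. Let $r$ be the rank of $\fg$, let $h$ be its Coxeter number, and let $\Phi^+$ be its set of positive roots. We prove in Theorem~\ref{main1} that
\begin{equation}\label{bound}
\beta(\fg)\ge |\Phi^+|+h=\frac{h(r+2)}2 .
\end{equation}
Moreover, generators are needed in every degree from $2$ up to this bound. The values of the bound are as follows.
\[
\begin{array}{c|cccccccc}
\fg&A_r&B_r,\ C_r&D_r&G_2&F_4&E_6&E_7&E_8\\ \hline
|\Phi^+|+h&\binom{r+2}2&r(r+2)&(r-1)(r+2)&12&36&48&81&150
\end{array}
\]
In type $A$ this is \eqref{kuz}. For the other types we are not aware of an earlier bound of this size. For comparison, Kuzmin's number for a Levi subalgebra of type $A_{r-1}$ is $r(r+1)/2$. This is asymptotically half of \eqref{bound} in types $B$, $C$ and $D$, and it is $36$ in type $E_8$. In Theorem~\ref{main2} we give a similar bound for the isotropy representation of any involution of $\fg$.

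The two theorems are proved in the same way. We let one variable run through a Cartan subspace and take the other variables along weight vectors of a diagonalizable group fixing that subspace. If the weights form a minimal zero-sum sequence, we obtain a linear map from $Q(H,V^d)$ to the coinvariant algebra of a Weyl group. We then compute this map on invariants built from Lie words and the Killing form.

Both ingredients have precedents. Passing to a torus which fixes a point is a known way to get lower degree bounds; see Derksen--Makam \cite{DM}. For the weights used here, it accounts for the summand $h$ in \eqref{bound}. The summand $|\Phi^+|$ comes from keeping track of the point itself. There we record the powers of one variable by commutative polynomials, as is done in the proof of Kuzmin's theorem (see \cite{K,DF}).

Our results fall short of determining $\beta(\fg)$, since we prove no new upper bound. We do not know whether equality holds in \eqref{bound}. In type $A$ this question is Kuzmin's conjecture.

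The paper is arranged as follows. In section~2, we construct the maps to coinvariant algebras. In section~3, we choose suitable chains of roots and evaluate the corresponding Lie words. In section~4, we prove Theorems~\ref{main1} and~\ref{main2}.

\section{Indecomposable invariants and coinvariant algebras}

We begin with some standard facts. Let $W$ be the Weyl group of a root system spanning the dual of a vector space $\fa$. Let $l$ be the length function of $W$, and let $\nu$ be the number of reflections in $W$. The \emph{coinvariant algebra} of $W$ is
\[
\C[\fa]_W=\C[\fa]/I_W,
\]
where $I_W$ is the ideal generated by the $W$-invariant polynomials without constant term.

\begin{Theorem}\label{coinv}\cite[Chapter~3]{H} The component of degree $k$ of $\C[\fa]_W$ has dimension
\[
b_k(W)=\#\{w\in W\mid l(w)=k\}.
\]
It is non-zero if and only if $0\le k\le\nu$.
\end{Theorem}

For the rest of this section, fix $H$ and $V$ as in \eqref{Q}, together with the following data.
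\begin{enumerate}
\item[(D1)] A subspace $\fa\subseteq V$ with an action of a Weyl group $W$ as above, such that every element of $W$ is induced by an element of $H$ stabilizing $\fa$.
\item[(D2)] A subgroup $D\subseteq H$ fixing $\fa$ pointwise.
\item[(D3)] Vectors $y_0,\ldots,y_s\in V$ on which $D$ acts by characters $\chi_0,\ldots,\chi_s$.
\item[(D4)] A map $c:\{0,\ldots,s\}\to\{0,\ldots,e\}$, where $e\in\N$.
\end{enumerate}
For $\mathbf m=(m_0,\ldots,m_s)\in\N^{s+1}$, write $|\mathbf m|=\sum_i m_i$, $\chi^{\mathbf m}=\prod_i\chi_i^{m_i}$ and $t^{\mathbf m}=\prod_i t_i^{m_i}$, where $t_0,\ldots,t_s$ are indeterminates.

\begin{Defn}\label{minimal} A non-zero $\mathbf m\in\N^{s+1}$ is \emph{minimal} if $\chi^{\mathbf m}=1$, and $\chi^{\mathbf n}\neq1$ for every $\mathbf n\notin\{0,\mathbf m\}$ with $0\le n_i\le m_i$ for all $i$.
\end{Defn}

We denote a point of $V^{e+2}$ by $(X,Y_0,\ldots,Y_e)$. Given $p\in\C[V^{e+2}]^H$, substitute
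\begin{equation}\label{subst}
X\in\fa,\qquad Y_k=\sum_{c(i)=k}t_iy_i\quad(0\le k\le e).
\end{equation}
The result has the form $\sum_{\mathbf n}\pi_{\mathbf n}(p)\,t^{\mathbf n}$ with $\pi_{\mathbf n}(p)\in\C[\fa]$. This defines linear maps $\pi_{\mathbf n}$, and $\pi_{\mathbf n}$ lowers degrees by $|\mathbf n|$.

\begin{Prop}\label{key} Suppose that $\mathbf m$ is minimal. For each $k\ge0$, the map $\pi_{\mathbf m}$ induces a linear map from $Q_{|\mathbf m|+k}(H,V^{e+2})$ to the component of degree $k$ of $\C[\fa]_W$.
\end{Prop}

\begin{proof} Let $R=\C[V^{e+2}]^H$. An element $g\in D$ fixes $X$ in \eqref{subst} and has the effect of replacing each $t_i$ by $\chi_i(g)t_i$. Hence $\pi_{\mathbf n}(p)=\chi^{\mathbf n}(g)\pi_{\mathbf n}(p)$ for all $p\in R$. So $\pi_{\mathbf n}=0$ unless $\chi^{\mathbf n}=1$. By Definition~\ref{minimal},
\begin{equation}\label{leibniz}
\pi_{\mathbf m}(pq)=\sum_{\mathbf n+\mathbf n'=\mathbf m}\pi_{\mathbf n}(p)\pi_{\mathbf n'}(q)
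=\pi_{\mathbf m}(p)\pi_0(q)+\pi_0(p)\pi_{\mathbf m}(q)
\end{equation}
for all $p,q\in R$. The polynomial $\pi_0(p)(X)=p(X,0,\ldots,0)$ is $W$-invariant by (D1). It has no constant term if $p\in R_+$. Thus \eqref{leibniz} gives $\pi_{\mathbf m}(R_+^2)\subseteq I_W$, as required.
\end{proof}

\begin{cor}\label{count} Suppose that $\mathbf m$ is minimal, and that the image of $\pi_{\mathbf m}$ contains all homogeneous polynomials of degree $k$ on $\fa$. Then
\[
\dim Q_{|\mathbf m|+k}(H,V^d)\ge b_k(W)\quad\text{for all }d\ge e+2.
\]
\end{cor}

\begin{proof} Since $\pi_{\mathbf m}$ is homogeneous, the map in Proposition~\ref{key} is surjective. Theorem~\ref{coinv} now gives the result for $d=e+2$. If $d>e+2$, setting the additional variables equal to zero defines a surjective homomorphism of graded algebras $\C[V^d]^H\to\C[V^{e+2}]^H$. It induces a surjection $Q(H,V^d)\to Q(H,V^{e+2})$.
\end{proof}

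\section{Lie words and chains of roots}

In this section, we construct the invariants needed to apply Corollary~\ref{count}. Let $\fg$ be a simple Lie algebra with Killing form $\kappa$. Suppose $\mathbf k=(k_1,\ldots,k_u)\in\{1,\ldots,e\}^u$ and $\mathbf a=(a_1,\ldots,a_u)\in\N^u$. For $X,Y_0,\ldots,Y_e\in\fg$, define
\begin{equation}\label{word}
Z_1=(\ad X)^{a_1}Y_{k_1},\qquad Z_j=(\ad X)^{a_j}[Y_{k_j},Z_{j-1}]\quad(2\le j\le u),
\end{equation}
and
\begin{equation}\label{pka}
p_{\mathbf k,\mathbf a}(X,Y_0,\ldots,Y_e)=\kappa(Y_0,Z_u).
\end{equation}
This polynomial is homogeneous of degree $u+1+|\mathbf a|$. It is invariant under every automorphism of $\fg$.

Fix a Cartan subalgebra $\fh$ with root system $\Phi$ and simple roots $\alpha_1,\ldots,\alpha_r$. Choose non-zero vectors $x_i\in\fg_{\alpha_i}$. We use the following standard facts (see \cite{B}).
\begin{itemize}
\item The highest root $\theta$ has height $h-1$, and every simple root occurs in it.
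\item $|\Phi^+|=rh/2$.
\item A positive root which is not simple is the sum of a positive root and a simple root.
\item If $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are roots, then $[\fg_\alpha,\fg_{\alpha'}]=\fg_{\alpha+\alpha'}$.
\end{itemize}

\begin{Defn}\label{chain} A \emph{chain} is a sequence $(i_1,\ldots,i_u)$ in $\{1,\ldots,r\}$ such that each partial sum $\gamma_j=\alpha_{i_1}+\cdots+\alpha_{i_j}$ is a root. We say that it \emph{ends at} $\gamma_u$. A map $c:\{1,\ldots,r\}\to\{1,\ldots,e\}$ is an \emph{admissible $e$-colouring} for the chain if
\begin{enumerate}
\item[(a)] $c(i)=c(i_1)$ implies $i=i_1$,
\item[(b)] for $2\le j\le u$, the conditions $c(i)=c(i_j)$ and $\gamma_{j-1}+\alpha_i\in\Phi$ imply $i=i_j$.
\end{enumerate}
\end{Defn}

An admissible colouring for a chain is also admissible for each of its initial segments. Put
\begin{equation}\label{eg}
e(\fg)=\begin{cases}
2&\text{in types $A$, $B$ and $C$},\\
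3&\text{in type $D$},\\
r&\text{in the exceptional types}.
\end{cases}
\end{equation}

\begin{lemma}\label{exists} There is a chain of length $h-1$ which ends at $\theta$ and has an admissible $e(\fg)$-colouring. Its partial sums span $\fh^*$.
\end{lemma}

\begin{proof} Subtracting simple roots successively from $\theta$ gives a chain ending at $\theta$. Any such chain has length $h-1$ and contains every index. Hence its partial sums span $\fh^*$. The identity map is an admissible $r$-colouring for every chain, and this settles the exceptional types.

In the classical types we use the standard coordinates, with $\alpha_1=\varepsilon_1-\varepsilon_2$. The positive roots in which $\alpha_1$ occurs are
\[
\begin{array}{ll}
A_r:&\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_1-\varepsilon_{r+1};\\
B_r:&\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_1-\varepsilon_r,\ \varepsilon_1,\ \varepsilon_1+\varepsilon_r,\ldots,\varepsilon_1+\varepsilon_2;\\
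C_r:&\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_1-\varepsilon_r,\ \varepsilon_1+\varepsilon_r,\ldots,\varepsilon_1+\varepsilon_2,\ 2\varepsilon_1;\\
D_r:&\varepsilon_1-\varepsilon_2,\ldots,\varepsilon_1-\varepsilon_r,\ \varepsilon_1+\varepsilon_r,\ldots,\varepsilon_1+\varepsilon_2.
\end{array}
\]
If $\gamma$ is in one of these lists and $\gamma+\alpha_i$ is a root, then $\gamma+\alpha_i$ is in the same list.

In types $A$, $B$ and $C$, the list is the sequence of partial sums of a chain ending at $\theta$. It has one root of each height, so Definition~\ref{chain}(b) holds for any colouring. We give $\alpha_1$ one colour and all the other simple roots a second colour.

In type $D$, we obtain the partial sums of a chain by omitting $\varepsilon_1+\varepsilon_r$. The only root in the list to which two different simple roots can be added is $\varepsilon_1-\varepsilon_{r-1}$, and these simple roots are $\alpha_{r-1}$ and $\alpha_r$. So it suffices to use one colour for $\alpha_1$, a second for $\alpha_r$, and a third for the remaining simple roots.
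\end{proof}

\begin{lemma}\label{eval1} Let $(i_1,\ldots,i_u)$ be a chain with an admissible $e$-colouring $c$. Put $c(0)=0$, $\mathbf k=(c(i_1),\ldots,c(i_u))$, and $y_i=x_i$ for $1\le i\le r$. There is a $y_0\in\fg_{-\gamma_u}$ such that, under the substitution \eqref{subst} with $\fa=\fh$,
\[
p_{\mathbf k,\mathbf a}=\gamma_1(X)^{a_1}\cdots\gamma_u(X)^{a_u}\,t_0t_{i_1}\cdots t_{i_u}\quad\text{for all }\mathbf a\in\N^u.
\]
\end{lemma}

\begin{proof} Put $z_1=x_{i_1}$ and $z_j=[x_{i_j},z_{j-1}]$. Since every $\gamma_j$ is a root, $z_j$ is a non-zero element of $\fg_{\gamma_j}$. We claim that
\begin{equation}\label{Zj}
Z_j=\gamma_1(X)^{a_1}\cdots\gamma_j(X)^{a_j}\,t_{i_1}\cdots t_{i_j}\,z_j.
\end{equation}
For $j=1$ this follows from Definition~\ref{chain}(a). Suppose $j\ge2$. If $c(i)=c(i_j)$ and $i\ne i_j$, then $\gamma_{j-1}+\alpha_i$ is non-zero and is not a root, by Definition~\ref{chain}(b). Hence $[x_i,z_{j-1}]=0$, and so $[Y_{k_j},z_{j-1}]=t_{i_j}z_j$. As $\ad X$ acts on $z_j$ by $\gamma_j(X)$, the claim follows by induction.

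The form $\kappa$ pairs $\fg_{-\gamma_u}$ and $\fg_{\gamma_u}$ non-degenerately, so we can choose $y_0$ with $\kappa(y_0,z_u)=1$. Since $Y_0=t_0y_0$, the result follows from \eqref{pka} and \eqref{Zj}.
\end{proof}

Next, we consider an involution $\sigma\neq1$ of $\fg$. Let $\fg=\fk\oplus\fp$ be the decomposition into its eigenspaces for $1$ and $-1$. Let $K=G^\sigma$ be the full, possibly disconnected, group of fixed points in the adjoint group $G$. Choose a Cartan subspace $\fa\subseteq\fp$. Let $\Sigma$ be the set of non-zero weights of $\fa$ on $\fg$, and denote the weight spaces by $\fg^\alpha$. We need the following facts (see \cite{KR} and \cite[Chapter~VI]{Kn}).
\begin{itemize}
\item $\Sigma$ is an irreducible, possibly non-reduced, root system spanning $\fa^*$.
\item Its Weyl group $W_\Sigma$ is induced by elements of $K$.
\item $\sigma(\fg^\alpha)=\fg^{-\alpha}$, and $\kappa$ pairs $\fg^\alpha$ and $\fg^{-\alpha}$ non-degenerately.
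\item For each $\alpha\in\Sigma$, there is an $\mathfrak{sl}_2$-triple whose raising element lies in $\fg^\alpha$ and whose semisimple element is the coroot $\alpha^\vee\in\fa$.
\end{itemize}

Let $s=\dim\fa$. Number the simple roots $\delta_1,\ldots,\delta_s$ of $\Sigma$ so that each $\delta_j$ with $j\ge2$ is joined to an earlier one in the Dynkin diagram. Put $\eta_j=\delta_1+\cdots+\delta_j$. Then $\eta_1,\ldots,\eta_s$ is a basis of $\fa^*$, and
\begin{equation}\label{neg}
\eta_{j-1}(\delta_j^\vee)<0\quad(2\le j\le s).
\end{equation}
Let $v_j\in\fg^{\delta_j}$ be the raising element of a triple as above. Put $w_1=v_1$ and $w_j=[v_j,w_{j-1}]\in\fg^{\eta_j}$. In a finite dimensional $\mathfrak{sl}_2$-module, the raising operator is injective on weight spaces of negative weight. So every $w_j$ is non-zero by \eqref{neg}. Choose $v_0\in\fg^{-\eta_s}$ with $\kappa(v_0,w_s)=1$, and define
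\begin{equation}\label{ysym}
y_j=v_j-\sigma(v_j)\in\fp\quad(0\le j\le s).
\end{equation}

\begin{lemma}\label{eval2} Let $\mathbf k=(1,\ldots,s)$. For $X\in\fa$ and $\mathbf a\in\N^s$,
\[
p_{\mathbf k,\mathbf a}(X,y_0,\ldots,y_s)=\bigl(1-(-1)^{s+|\mathbf a|}\bigr)\,\eta_1(X)^{a_1}\cdots\eta_s(X)^{a_s}.
\]
\end{lemma}

\begin{proof} For $j\ge2$, the weight $\eta_{j-1}-\delta_j$ has coefficients of both signs, so it is neither zero nor a root. Hence $[\sigma(v_j),w_{j-1}]=0$. Applying $\sigma$ gives $[v_j,\sigma(w_{j-1})]=0$. Also, $\ad X$ acts on $w_j$ and $\sigma(w_j)$ by $\eta_j(X)$ and $-\eta_j(X)$, respectively. By \eqref{word} and induction on $j$,
\[
Z_j=\eta_1(X)^{a_1}\cdots\eta_j(X)^{a_j}\bigl(w_j+(-1)^{j+a_1+\cdots+a_j}\sigma(w_j)\bigr).
\]
Weight spaces are orthogonal under $\kappa$ unless their weights are opposite. So $\kappa(y_0,w_s)=1$ and $\kappa(y_0,\sigma(w_s))=-\kappa(\sigma(v_0),\sigma(w_s))=-1$. The result follows from \eqref{pka}.
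\end{proof}

\section{Lower bounds for degrees of simultaneous invariants}

We first treat the adjoint representation. Here the minimal zero-sum sequence consists of $-\theta$ and the simple roots, each taken with its multiplicity in $\theta$. It has length $h$. By Lemma~\ref{eval1}, inserting powers of $\ad X$ along a chain ending at $\theta$ produces every polynomial on $\fh$. So we reach the top degree $|\Phi^+|$ of the coinvariant algebra. Recall that $e(\fg)$ is defined in \eqref{eg}, and note that $e(\fg)+2\le10$.

\begin{Theorem}\label{main1} Let $\fg$ be a simple Lie algebra of rank $r$, with adjoint group $G$, Weyl group $W$ and Coxeter number $h$. Suppose $d\ge e(\fg)+2$.
\begin{enumerate}
\item[(a)] $\dim Q_{h+k}(G,\fg^d)\ge\#\{w\in W\mid l(w)=k\}$ for all $k\ge0$.
\item[(b)] $Q_m(G,\fg^d)\neq0$ for all $2\le m\le h(r+2)/2$.
\end{enumerate}
In particular, $\beta(\fg)\ge h(r+2)/2$.
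\end{Theorem}

\begin{proof} Take the chain $(i_1,\ldots,i_{h-1})$ and the colouring $c$ given by Lemma~\ref{exists}. Fix $1\le u\le h-1$, and let $y_0,\ldots,y_r$ and $\mathbf k$ be as in Lemma~\ref{eval1} for the initial segment $(i_1,\ldots,i_u)$. Let $D$ be the maximal torus of $G$ with Lie algebra $\fa=\fh$. Then (D1)--(D4) hold. In additive notation, the characters of $y_0,y_1,\ldots,y_r$ are $-\gamma_u,\alpha_1,\ldots,\alpha_r$.

Write $\gamma_u=\sum_i m_i\alpha_i$ and put $\mathbf m=(1,m_1,\ldots,m_r)$. Then $|\mathbf m|=u+1$ and $t^{\mathbf m}=t_0t_{i_1}\cdots t_{i_u}$. For $\mathbf n\in\N^{r+1}$, the condition $\chi^{\mathbf n}=1$ means
\[
n_1\alpha_1+\cdots+n_r\alpha_r=n_0\gamma_u.
\]
The simple roots are linearly independent. So the only solution with $n_0=0$ is $0$, and the only solution with $n_0=1$ is $\mathbf m$. Hence $\mathbf m$ is minimal. By Lemma~\ref{eval1},
\begin{equation}\label{image}
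\pi_{\mathbf m}(p_{\mathbf k,\mathbf a})=\gamma_1^{a_1}\cdots\gamma_u^{a_u}.
\end{equation}

Suppose $u=h-1$. By Lemma~\ref{exists}, the monomials in \eqref{image} span $\C[\fh]$. So (a) follows from Corollary~\ref{count}. Since $W$ has $rh/2$ reflections, Theorem~\ref{coinv} gives (b) for $h\le m\le h+rh/2$.

If $2\le m\le h$, take $u=m-1$ and $\mathbf a=0$ in \eqref{image}. Then $1$ lies in the image of $\pi_{\mathbf m}$, and Corollary~\ref{count} with $k=0$ gives $Q_m(G,\fg^d)\ne0$.
\end{proof}

\begin{example} Let $\fg$ be of type $G_2$, with $\alpha_1$ short. The chain $(1,2,1,1,2)$ has partial sums
\[
\alpha_1,\quad\alpha_1+\alpha_2,\quad2\alpha_1+\alpha_2,\quad3\alpha_1+\alpha_2,\quad3\alpha_1+2\alpha_2.
\]
The first two already span $\fh^*$. By \eqref{image}, at least one of the seven invariants
\[
\kappa\Bigl(Y_0,\ \ad Y_2\,(\ad Y_1)^2(\ad X)^{6-a}\ad Y_2\,(\ad X)^aY_1\Bigr),\qquad0\le a\le6,
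\]
is not a polynomial in invariants of degree less than $12$.
\end{example}

In types $B$ and $C$, Theorem~\ref{main1} can be combined with the known upper bound for matrices.

\begin{cor}\label{BC} Let $\fg$ be $\mathfrak{so}_n$ with $n=2r+1$ or $\mathfrak{sp}_n$ with $n=2r$, where $r\ge2$. Then
\[
r(r+2)\le\beta(\fg)\le n^2-2.
\]
\end{cor}

\begin{proof} The first inequality is Theorem~\ref{main1}. Let $H$ be $O_n$ or $Sp_n$, respectively. Its image in $\mathrm{Aut}(\fg)$ is $G$, because $O_n=SO_n\times\{\pm1\}$ for odd $n$. By \cite{P}, the $H$-invariants of tuples of $n\times n$ matrices are generated by traces of words in the matrices and their adjoints. Since $H$ is reductive, restriction of these invariants to $\fg^d$ is surjective. The adjoint of $X\in\fg$ is $-X$. Hence $\C[\fg^d]^G$ is a graded quotient of $\C[\mathfrak{gl}_n^d]^{GL_n}$. For $n\ge3$, the latter algebra is generated in degrees at most $n^2-2$ by \cite{Go}.
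\end{proof}

We now turn to symmetric pairs. The maximal torus is replaced by an elementary abelian $2$-group, and Lemma~\ref{eval1} is replaced by Lemma~\ref{eval2}.

\begin{Theorem}\label{main2} Let $\sigma\ne1$ be an involution of a simple Lie algebra $\fg$, and let $K=G^\sigma$. Suppose that the restricted root system $\Sigma$ has rank $s$ and that $W_\Sigma$ has $\nu$ reflections. If $d\ge s+2$, $k\ge0$ and $s+1+k$ is even, then
\[
\dim Q_{s+1+k}(K,\fp^d)\ge b_k(W_\Sigma).
\]
In particular, $\beta(K,\fp)\ge2\lfloor(\nu+s+1)/2\rfloor$.
\end{Theorem}

\begin{proof} Let $A\subseteq G$ be the torus with Lie algebra $\fa$. It acts faithfully on $\fg$, so its character group is $\Z\Sigma=\bigoplus_j\Z\delta_j$. The involution $\sigma$ acts on $A$ by inversion. Hence
\[
D=\{g\in A\mid g^2=1\}
\]
is a subgroup of $K$. It fixes $\fa$ pointwise, and its character group is $\Z\Sigma/2\Z\Sigma$.

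Take $y_0,\ldots,y_s$ as in \eqref{ysym}, and let $c$ be the identity map. A weight and its negative agree on $D$. So $y_0,y_1,\ldots,y_s$ are eigenvectors of $D$, and their characters are the classes of $\eta_s,\delta_1,\ldots,\delta_s$. Thus (D1)--(D4) hold for $H=K$ and $V=\fp$.

The classes of the $\delta_j$ form a basis of $\Z\Sigma/2\Z\Sigma$, and their sum is the class of $\eta_s$. So $\mathbf m=(1,\ldots,1)\in\N^{s+1}$ is minimal. The polynomial $p_{\mathbf k,\mathbf a}$ in Lemma~\ref{eval2} is linear in each $Y_j$, and its restriction to $\fp^{s+2}$ is $K$-invariant. If $|\mathbf a|=k$, then $s+|\mathbf a|$ is odd, and that lemma gives
\[
\pi_{\mathbf m}(p_{\mathbf k,\mathbf a})=2\,\eta_1^{a_1}\cdots\eta_s^{a_s}.
\]
These monomials span the homogeneous polynomials of degree $k$ on $\fa$. The first assertion follows from Corollary~\ref{count}. For the second, take $k\in\{\nu-1,\nu\}$ with $s+1+k$ even and use Theorem~\ref{coinv}.
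\end{proof}

\begin{example}\label{symmetric} For symmetric matrices, the parity condition can be removed by using traces instead of Lie words. Suppose $n\ge3$, and let $O_n$ act by conjugation on the space $V$ of symmetric $n\times n$ matrices. Let $\fa$ consist of the diagonal matrices, let $W=\mathfrak S_n$, and let $D$ consist of the diagonal matrices with entries $\pm1$. Put
\[
y_0=E_{n,1}+E_{1,n},\qquad y_j=E_{j,j+1}+E_{j+1,j}\quad(1\le j<n),
\]
and let $c$ be the identity map. These vectors correspond to the edges of an $n$-cycle. A product of their characters is trivial exactly when every vertex meets an even number of the chosen edges. So $\mathbf m=(1,\ldots,1)$ is minimal.

For $X=\mathrm{diag}(\xi_1,\ldots,\xi_n)$, we have $y_1X^{a_2}y_2=\xi_2^{a_2}E_{1,3}$. It follows that
\[
\tr(y_0X^{a_1}y_1X^{a_2}\cdots y_{n-1}X^{a_n})=\xi_1^{a_1}\cdots\xi_n^{a_n}.
\]
Hence $\pi_{\mathbf m}$ is surjective. The coinvariant algebra of $\mathfrak S_n$ on $\fa$ is the same as that on the traceless diagonal matrices, so the arguments of section~2 apply without change. They give $\beta(O_n,V)\ge n(n+1)/2$. As in the proof of Corollary~\ref{BC}, we also have $\beta(O_n,V)\le d(n)$. Therefore $\beta(O_n,V)=n(n+1)/2$ for $n=3,4$, and for every other $n\ge3$ for which Kuzmin's conjecture holds.
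\end{example}

\begin{rem} Since $d(2)=3$, $d(3)=6$ and $d(4)=10$, the bound \eqref{bound} is an equality in types $A_1$, $A_2$ and $A_3$. Our method cannot show equality in any further case. The maps in Proposition~\ref{key} detect only a quotient of $Q(G,\fg^d)$, and we have no control over the degrees occurring in their kernels.
\end{rem}

\end{document}
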